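\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\End}{\operatorname{End}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Exponents of algebraic numbers]{Mahler's and Koksma's exponents of complex and $p$-adic algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the determination of the exponents $w_n(\xi)$ and $w_n^*(\xi)$ of Mahler and Koksma for non-real algebraic numbers $\xi$, settling the cases left open by Bugeaud and Evertse. The numbers which are better approximable than almost all complex numbers are exactly those in the two families they found. We also treat algebraic numbers in $\overline{\Q}_p$ of any local degree $e$, and obtain a closed formula for both exponents once $n$ and $\deg \xi - n$ exceed explicit powers of $e$.
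\end{abstract}

\maketitle

\section{Introduction}

This paper determines how well a non-real algebraic number can be approximated by algebraic numbers of bounded degree. For real algebraic numbers the answer is given by the theorems of Roth and Schmidt \cite{Schmidt}. The non-real case was taken up by Bugeaud and Evertse \cite{BE}, who reduced it to an algebraic problem and solved that problem in part. We solve it completely, and then study its $p$-adic counterpart. (See \cite{Bu} for background on the exponents defined below.)

We begin with the notation. Let $\Omega$ be $\R$ or $\Q_p$, and let $|\cdot|$ be the extension of its usual absolute value to an algebraic closure $\overline{\Omega}$. Fix $\xi \in \overline{\Omega}$ algebraic over $\Q$, and put
$$
K = \Q(\xi), \qquad E = \Omega(\xi), \qquad d = [K:\Q], \qquad e = [E:\Omega].
$$
We call $e$ the \textit{local degree} of $\xi$, and write $g$ for the monic minimal polynomial of $\xi$ over $\Omega$. The height $H(P)$ of a polynomial is the largest ordinary absolute value of its coefficients, and the height $H(\alpha)$ of an algebraic number is that of its minimal polynomial over $\Z$. Put $\delta = 1$ if $\Omega = \R$ and $\delta = 0$ if $\Omega = \Q_p$. Mahler's exponent $w_n(\xi)$ is the supremum of the real $w$ for which
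$$
0 < |P(\xi)| \leq H(P)^{\delta-1-w}
$$
holds for infinitely many $P \in \Z[X]$ of degree at most $n$. Koksma's exponent $w_n^*(\xi)$ is the supremum of the real $w$ for which
$$
0 < |\xi - \alpha| \leq H(\alpha)^{-w-1}
$$
holds for infinitely many $\alpha \in \overline{\Omega}$ of degree at most $n$ over $\Q$. The range of interest is $e \leq n < d$. Numbers of degree less than $e$ stay away from $\xi$, and for $n \geq d$ the exponents are governed by Liouville's inequality.

If $\xi$ is real and $n < d$, Schmidt's theorem gives $w_n(\xi) = w_n^*(\xi) = n$, the value for almost all real numbers. For almost all complex numbers both exponents equal $\frac{n-1}{2}$, by a theorem of Sprind\v{z}uk \cite{Sp}, but some algebraic numbers behave differently. Let $\xi \in \C \setminus \R$ have degree $d \geq n+2$. Bugeaud and Evertse \cite[Theorems 1 and 2]{BE} proved that $w_n(\xi) = w_n^*(\xi)$, that the common value is $\frac{n-1}{2}$ for odd $n$, and that it is $\frac{n-1}{2}$ or $\frac{n}{2}$ for even $n$. For even $n$ they obtained the value $\frac n2$ in two cases:
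\begin{enumerate}
\item[(a)] $1$, $\xi + \bar{\xi}$ and $\xi\bar{\xi}$ are linearly dependent over $\Q$;
\item[(b)] $d = n+2$ and $[K : K \cap \R] = 2$.
\end{enumerate}
They left the following question open \cite[\S 2]{BE}.

\medskip

\textbf{Problem}. \textit{Are} (a) \textit{and} (b) \textit{the only cases in which $w_n(\xi) = \frac{n}{2}$?}

\medskip

By \cite[Theorem 3]{BE}, there are no others when $[K : K\cap \R] \geq 3$ or $d > 2n-2$. This leaves the exponents undetermined when $n \geq 6$ is even, (a) fails, and
\begin{equation}\label{gap}
n+2 < d \leq 2n-2, \qquad [K : K \cap \R] = 2.
\end{equation}
The same gap is recorded in the later work of Bajpai and Bugeaud \cite[\S 1]{BB}. Our first theorem closes it.

\begin{thm}\label{thmC}
Let $n \geq 2$, and let $\xi \in \C \setminus \R$ be algebraic of degree $d \geq n+2$. If $n$ is even and {\rm (a)} or {\rm (b)} holds, then $w_n(\xi) = w_n^*(\xi) = \frac{n}{2}$. In all other cases, $w_n(\xi) = w_n^*(\xi) = \frac{n-1}{2}$.
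\end{thm}

For instance, $\xi = \sqrt[5]{2} + i$ satisfies (\ref{gap}) with $n = 6$, and we obtain $w_6(\xi) = \frac{5}{2}$, whereas $w_8(\xi) = 4$.

Define $\widetilde{w}_n^*(\xi)$ like $w_n^*(\xi)$, but with $\alpha$ ranging over the algebraic integers of degree at most $n+1$. For $\xi$ as in Theorem \ref{thmC}, it is shown in \cite[Theorem 5]{BE} that $\widetilde{w}_n^*(\xi)$ equals $\frac{n-2}{2}$ if $w_n(\xi) = \frac n2$, and $\frac{n-1}{2}$ otherwise. So this exponent is now determined as well.

\begin{cor}\label{corint}
Under the assumptions of Theorem \ref{thmC}, $\widetilde{w}_n^*(\xi) = \frac{n-2}{2}$ if $n$ is even and {\rm (a)} or {\rm (b)} holds, and $\widetilde{w}_n^*(\xi) = \frac{n-1}{2}$ in all other cases.
\end{cor}

Over $\Q_p$ the local degree can be arbitrarily large. We deduce Theorem \ref{thmC} from a result which holds for every $e \geq 2$.

\begin{thm}\label{thmE}
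Let $\Omega$ be $\R$ or $\Q_p$, and let $2 \leq e \leq n < d$. Then
$$
\frac{n+1}{e} - 1 \ \leq \ w_n(\xi) = w_n^*(\xi) \ \leq \ \frac{n}{e}.
$$
The upper bound is attained if and only if $e$ divides $n$ and one of the following holds:
\begin{enumerate}
\item[(i)] the coefficients of $g$ span a $\Q$-vector space of dimension $2$;
\item[(ii)] $d = n+e$ and $[K : K \cap \Omega] = e$.
\end{enumerate}
If $e = 2$, the lower bound is attained in all other cases.
\end{thm}

For $e \geq 3$ there is room for values between the two bounds, and we need one more notion to describe them. Let $\psi = a/b \in \Q(X)$ be non-constant, with $a, b$ coprime, and let $\deg \psi = \max(\deg a, \deg b)$. If $b(\xi) \neq 0$, then $\xi$ is a root of $a - \psi(\xi) b$, so that $[E : \Omega(\psi(\xi))] \leq \deg \psi$. We say that $\psi$ is \textit{adapted to} $\xi$ if $b(\xi) \neq 0$ and
$$
[E : \Omega(\psi(\xi))] = \deg \psi .
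$$
Let $\kappa = \kappa(\xi)$ be the largest degree of a function adapted to $\xi$. It is a common divisor of $e$ and $d$. When $d > e$, condition (i) says that $\kappa = e$, while $\kappa = 1$ if $\Q$ is the only proper subfield of $K$. (See subsection \ref{adapted}.)

\begin{thm}\label{thmF}
Let $e \geq 2$, $d \geq e^{10}$ and $e^5 \leq n+1 \leq d - e^5$. Then
$$
w_n(\xi) = w_n^*(\xi) = \frac{\kappa}{e} \left\lceil \frac{n+1}{\kappa} \right\rceil - 1 .
$$
\end{thm}

Some restriction on $n$ is necessary: the number $\sqrt[5]{2} + i$ has $\kappa = 1$, and the formula fails for it at $n = 8$. The powers of $e$ have not been optimized. For $e \geq 3$ and $(n,d)$ outside the range of Theorem \ref{thmF}, we do not determine the exponents in general. To our knowledge, they had not previously been computed for $p$-adic algebraic numbers with $e \geq 2$.

The passage from exponents to linear algebra (Proposition \ref{exponents}) follows known lines. For $\Omega = \R$ it is due to Schmidt and to Bugeaud and Evertse \cite[Theorem 4]{BE}, and it fits the slope formalism of \cite{FW}; see also \cite{ABRS}. What is new is the treatment of the algebraic problem. The proof of \cite[Theorem 3]{BE} lifts relations of degree $2n-2$ in $\xi$ to polynomial identities, which is why it needs $d > 2n-2$. For Theorem \ref{thmE} we instead impose vanishing at the conjugates of $\xi$, until only a pencil of polynomials is left. For Theorem \ref{thmF} we construct linear operators which almost preserve the span of $1, \xi, \dots, \xi^n$, and obtain an adapted function from the field commuting with them.

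Section 2 introduces the slopes of $\xi$ and relates them to adapted functions and to the exponents. Theorems \ref{thmC} and \ref{thmE} are established in Section 3, and Theorem \ref{thmF} in Section 4. The last two sections are independent of each other.

\section{Preliminaries}

\subsection{Ranks and slopes.}
Let $V$ be a finite-dimensional $\Q$-subspace of an $\Omega$-vector space. We write $\dim V$ for its dimension over $\Q$, and call $r(V) = \dim_\Omega \Omega V$ its \textit{rank}. Put
$$
\cP_N = \cP_N(\xi) = \Q + \Q\xi + \dots + \Q\xi^{N-1} \subset E, \qquad \cP_0 = \{0\},
$$
so that $\dim \cP_N = \min(N,d)$. For $1 \leq N \leq d$ define the \textit{slope}
$$
\lambda_N = \lambda_N(\xi) = \max \left\{ \frac{\dim V}{r(V)} : \ \{0\} \neq V \subset \cP_N \right\},
$$
where $V$ runs over $\Q$-subspaces. A subspace attaining the maximum is called \textit{extremal}. The choice $V = \cP_N$ shows that
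\begin{equation}\label{trivial}
\lambda_N \geq N/e .
\end{equation}

\begin{prop}\label{slopes}
Let $1 \leq N \leq d$.
\begin{enumerate}
\item Every $\Q$-subspace $A$ of $\cP_N^k \subset E^k$ satisfies $\dim A \leq \lambda_N\, r(A)$.
\item If $V \subset \cP_N$ is extremal, then $e \lambda_N \leq N + e - r(V)$.
\end{enumerate}
\end{prop}

{\bf Proof.} (1) Let $A_1$ and $A_0$ be the image and the kernel of the last coordinate projection restricted to $A$. This projection maps $\Omega A$ onto $\Omega A_1$ and kills $\Omega A_0$. Hence $r(A) \geq r(A_0) + r(A_1)$, and the claim follows by induction on $k$.

(2) Put $\rho = r(V)$, $k = e - \rho + 1$ and $V_j = V + \xi V + \dots + \xi^{j-1}V$. If $r(V_{j+1}) = r(V_j)$, then $\Omega V_j$ is stable under multiplication by $\xi$, and so equals $E$. Thus $r(V_k) = e$, and the map
$$
(\Omega V)^k \rightarrow E, \qquad (u_0, \dots, u_{k-1}) \mapsto \sum_j \xi^j u_j,
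$$
has a kernel of dimension $k\rho - e$ over $\Omega$. By (1), its restriction to $V^k$ has a kernel of dimension at most $\lambda_N(k\rho - e)$ over $\Q$. Therefore
$$
\dim V_k \geq k \lambda_N \rho - \lambda_N (k\rho - e) = e\lambda_N .
$$
It remains to note that $V_k \subset \cP_{N+e-\rho}$. \qed

\subsection{Adapted rational functions.}\label{adapted}
An adapted function allows us to pass to a number of smaller local degree. The subspaces used for this are of the same kind as in the construction of locally recoverable codes by Tamo and Barg \cite{TB}.

\begin{prop}\label{descent}
Let $\psi$ be adapted to $\xi$, of degree $k$, and let $\eta = \psi(\xi)$. Then $\eta$ has degree $d/k$ and local degree $e/k$, and
$$
\lambda_N(\xi) = \lambda_{\lceil N/k \rceil}(\eta), \qquad 1 \leq N \leq d.
$$
\end{prop}

{\bf Proof.} The degrees are given by
$$
k = [E:\Omega(\eta)] \leq [K:\Q(\eta)] \leq k.
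$$
Write $\psi = a/b$ in lowest terms, and put $M = \lceil N/k \rceil \leq d/k$ and $\beta = b(\xi)^{M-1}$. The space $\beta \cP_M(\eta)$ is spanned by the values at $\xi$ of the polynomials $a^i b^{M-1-i}$, which have degree at most $k(M-1) < N$. So $\beta \cP_M(\eta) \subset \cP_N(\xi)$, and $\lambda_M(\eta) \leq \lambda_N(\xi)$.

Next, $(y_0, \dots, y_{k-1}) \mapsto \beta \sum_j \xi^j y_j$ is an $\Omega$-linear bijection from $\Omega(\eta)^k$ to $E$. It maps $\cP_M(\eta)^k$ into $\cP_{kM}(\xi)$, and hence onto it, both spaces having dimension $kM$. Since $\cP_N(\xi) \subset \cP_{kM}(\xi)$, Proposition \ref{slopes}(1) applied to $\eta$ gives $\lambda_N(\xi) \leq \lambda_M(\eta)$. \qed

\begin{prop}\label{pencil}
Let $d > e$. Then $\kappa(\xi) = e$ if and only if the coefficients of $g$ span a $\Q$-vector space of dimension $2$.
\end{prop}

{\bf Proof.} The dimension is at least $2$, because $g$ is monic and $g \notin \Q[X]$. If $a/b$ is adapted of degree $e$, its value $\eta$ at $\xi$ lies in $\Omega$, and $g$ is proportional to $a - \eta b$. So the dimension is $2$.

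Conversely, let $1, \eta$ be a basis of the span of the coefficients. Then $g = a - \eta b$ with $a, b \in \Q[X]$, $b \neq 0$ and $\deg b < \deg a = e$. As $g$ is irreducible over $\Omega$, the polynomials $a$ and $b$ are coprime and $b(\xi) \neq 0$. The function $a/b$ takes the value $\eta \in \Omega$ at $\xi$, so it is adapted of degree $e$. \qed

\subsection{Exponents and slopes.}
We use the Subspace Theorem of Schmidt and Schlickewei \cite[ch.~7]{BG} in the following form. \textit{Let $L_1, \dots, L_m$ be linearly independent linear forms in $m$ variables whose coefficients lie in $\overline{\Omega}$ and are algebraic over $\Q$, and let $\varepsilon > 0$. Then all but finitely many $x \in \Z^m \setminus \{0\}$ with}
\begin{equation}\label{subspace}
\|x\|^{(1-\delta)m} \prod_{i=1}^m |L_i(x)| \leq \|x\|^{-\varepsilon}
\end{equation}
\textit{lie in a finite union of proper subspaces of $\Q^m$.} Here $\|\cdot\|$ is the archimedean maximum norm.

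\begin{prop}\label{exponents}
If $e \leq n < d$, then $w_n(\xi) = w_n^*(\xi) = \lambda_{n+1}(\xi) - 1$.
\end{prop}

{\bf Proof.} Put $\lambda = \lambda_{n+1}$, so that $\lambda > 1$ by (\ref{trivial}). We identify $\cP_{n+1}$ with the space of rational polynomials of degree at most $n$. We first show that, for every $\varepsilon > 0$,
\begin{equation}\label{lower}
|P(\xi)| \gg_\varepsilon H(P)^{\delta - \lambda - \varepsilon} \qquad (0 \neq P \in \Z[X], \ \deg P \leq n).
\end{equation}
If this fails, infinitely many $P$ satisfy $|P(\xi)| \leq H(P)^{\delta-\lambda-\varepsilon}$. Let $V$ be a minimal subspace containing infinitely many of them, put $m = \dim V$ and $\rho = r(V)$, and take coordinates with respect to a basis of $V \cap \Z[X]$. As $\xi'$ runs over the roots of $g$, the linear forms $P \mapsto P(\xi')$ have rank $\rho$ on $V$, and $|P(\xi')| = |P(\xi)|$. Choose $\rho$ independent ones, and complete them with $m - \rho$ coordinate forms. For our polynomials, the left side of (\ref{subspace}) is
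$$
\ll H(P)^{(1-\delta)m + (\delta - \lambda - \varepsilon)\rho + \delta(m-\rho)} = H(P)^{m - \lambda\rho - \varepsilon\rho} \leq H(P)^{-\varepsilon}.
$$
The Subspace Theorem, applied with $\varepsilon/2$, contradicts the minimality of $V$. This proves (\ref{lower}), and so $w_n(\xi) \leq \lambda - 1$.

If $|\xi - \alpha| \leq 1$ and $\alpha$ has minimal polynomial $P$ of degree at most $n$, then $|P(\xi)| \ll H(P)^\delta |\xi - \alpha|$. Hence $w_n^*(\xi) \leq w_n(\xi)$, and it remains to prove $w_n^*(\xi) \geq \lambda - 1$. We use successive minima, as in \cite{DS}.

Choose an extremal $V \subset \cP_{n+1}$ for which the largest degree of an element is as small as possible, and again put $m = \dim V$, $\rho = r(V)$. The polynomials in $V \otimes_\Q \Omega$ vanishing at $\xi$ form a space $Z$ of dimension $m - \rho > 0$. We claim that $R'(\xi) \neq 0$ for some $R \in Z$. Otherwise, let $V'$ be the space of derivatives of the elements of $V$. Differentiation is injective on $Z$, so $\dim V' - r(V') \geq m - \rho$. As $\dim V' \leq m$, we get $r(V') \leq \rho$ and
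$$
\frac{\dim V'}{r(V')} \geq 1 + \frac{m-\rho}{\rho} = \lambda ,
$$
against the choice of $V$. Fix $R \in Z$ with $R'(\xi) \neq 0$.

Let $\Lambda = V \cap \Z[X]$ and let $B \rightarrow \infty$. We define a convex body $C_B$ and a lattice $\Lambda_B$ in $V \otimes_\Q \R$ as follows.
\begin{itemize}
\item If $\Omega = \R$, then $C_B$ is given by $H(P) \leq B$ and $|P(\xi)| \leq B^{1-\lambda}$, and $\Lambda_B = \Lambda$. The volume of $C_B$ is $\asymp B^{m-\rho}B^{(1-\lambda)\rho} = 1$.
\item If $\Omega = \Q_p$, then $C_B$ is given by $H(P) \leq B$, and $\Lambda_B$ consists of the $P \in \Lambda$ with $|P(\xi)| \leq B^{-\lambda}$. The volume of $C_B$ is $\asymp B^m$, and $[\Lambda : \Lambda_B] \ll B^{\lambda\rho} = B^m$.
\end{itemize}
If $\tau \leq 1$ and $\tau C_B$ contains a non-zero point of $\Lambda_B$, then $(\tau B)^{\delta-\lambda-\varepsilon} \ll_\varepsilon B^{\delta - \lambda}$ by (\ref{lower}). Since $\lambda > \delta$, the first minimum of $C_B$ is at least $B^{-o(1)}$. By Minkowski's second theorem, the last minimum is at most $B^{o(1)}$. Therefore $\Lambda_B$ has a basis $P_1, \dots, P_m$ in $B^{o(1)}C_B$ \cite[ch.~V, Lemma 8]{Ca}. In particular,
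$$
H(P_i) \leq B^{1+o(1)}, \qquad |P_i(\xi)| \leq B^{\delta - \lambda + o(1)}.
$$

If $\Omega = \R$, scale $R$ so that $H(R) = 1$. Then $BR \in C_B$. As $C_B$ has bounded volume, Cramer's rule shows that the coordinates of $BR$ in this basis are at most $B^{o(1)}$ in absolute value. If $\Omega = \Q_p$, scale $R$ so that $R \in \Lambda \otimes \Z_p$. Since $R(\xi) = 0$, it is a $p$-adic limit of elements of $\Lambda_B$, and hence a $\Z_p$-linear combination of the $P_i$. In both cases some $P = P_i$ satisfies $|P'(\xi)| \geq B^{\delta - o(1)}$. The root $\alpha$ of $P$ nearest to $\xi$ then satisfies
$$
0 < |\xi - \alpha| \leq n \frac{|P(\xi)|}{|P'(\xi)|} \leq B^{-\lambda + o(1)}, \qquad H(\alpha) \ll H(P) \leq B^{1+o(1)}.
$$
As $B \rightarrow \infty$ we obtain infinitely many such $\alpha$, whence $w_n^*(\xi) \geq \lambda - 1$. \qed

\section{Proofs of Theorems \ref{thmC} and \ref{thmE}}

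\subsection{A criterion for polynomials to lie in a pencil.}
In geometric terms, the next proof projects a rational curve from some of its multiple points, a classical device in the theory of curves.

\begin{prop}\label{projection}
Let $m, e \geq 1$ and $f \geq m+2$. Let $g_1, \dots, g_f \in \overline{\Q}[X]$ be pairwise coprime polynomials of degree $e$. Suppose that there is an $(m+1)$-dimensional $\overline{\Q}$-space $\mathcal{V}$ of polynomials of degree at most $em$ whose image in each $\overline{\Q}[X]/(g_i)$ has dimension at most $1$. Then $g_1, \dots, g_f$ span a space of dimension at most $2$.
\end{prop}

{\bf Proof.} Let $I \subset \{1, \dots, f\}$ have $m-1$ elements, and put $g_I = \prod_{i \in I} g_i$. Divisibility by $g_i$ imposes at most one linear condition on $\mathcal{V}$. So the elements of $\mathcal{V}$ divisible by $g_I$ form a space $g_I W$, where $W$ has dimension at least $2$ and consists of polynomials of degree at most $e$.

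Let $i \notin I$. Since $g_I$ is invertible modulo $g_i$, the map $W \rightarrow \overline{\Q}[X]/(g_i)$ has rank at most $1$. By the bound on degrees, its kernel is contained in $\overline{\Q} g_i$. It follows that $W$ has dimension $2$ and contains $g_i$.

As $f \geq m+2$, the set $I$ can be chosen to avoid any three given indices. Thus any three of the $g_i$ are linearly dependent. \qed

\subsection{Subspaces of the largest possible slope.}
For $\Omega = \R$, the following statement is contained in \cite[Lemmas 4.2 and 6.1(i)]{BE}, and we use the same direct sum decomposition.

\begin{prop}\label{top}
Let $2 \leq e \leq n < d$ and $F = K \cap \Omega$. Suppose that $\lambda_{n+1} = \frac{n}{e} + 1$. Then $m = n/e$ is an integer, $d \geq n+e$, $[K:F] = e$ and $g \in F[X]$. Moreover, there are a subspace $V \subset \cP_{n+1}$ of dimension $m+1$ and an element $\mu \in V$ such that $V \subset \mu F$.
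\end{prop}

{\bf Proof.} Let $V$ be extremal. Proposition \ref{slopes}(2) gives $r(V) = 1$, so $\dim V = m+1$ and $m$ is an integer. For any non-zero $\mu \in V$ we have $V \subset \mu\Omega \cap K = \mu F$.

The elements $1, \xi, \dots, \xi^{e-1}$ are linearly independent over $\Omega$. Hence the sum $V + \xi V + \dots + \xi^{e-1}V$ is direct and has dimension $n+e$. It lies in $\cP_{n+e}$, so $d \geq n+e$ and
$$
\cP_{n+e} = V \oplus \xi V \oplus \dots \oplus \xi^{e-1}V \subset \mu\,(F + F\xi + \dots + F\xi^{e-1}).
$$
In particular, $1, \xi, \dots, \xi^e$ are linearly dependent over $F$. Since $F \subset \Omega$, the minimal polynomial of $\xi$ over $F$ is $g$. \qed

\subsection{Proof of Theorem \ref{thmE}}
By (\ref{trivial}) and Proposition \ref{slopes}(2),
$$
\frac{n+1}{e} \leq \lambda_{n+1} \leq \frac{n+e}{e}.
$$
With Proposition \ref{exponents}, this gives the inequalities of the theorem. If $e = 2$, every non-zero subspace has rank $1$ or $2$. So $2\lambda_{n+1}$ is an integer, and one of the two bounds is attained. We are left with the description of the case $\lambda_{n+1} = \frac ne + 1$.

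Assume that this equality holds, and take $F$, $m$, $V$ and $\mu$ from Proposition \ref{top}. Put $f = [F:\Q] = d/e \geq m+1$. If $f = m+1$, we are in case (ii). Let $f \geq m+2$, let $\tau_1, \dots, \tau_f$ be the embeddings of $F$ in $\overline{\Q}$, and put $g_i = \tau_i(g)$. The product of the $g_i$ is the monic minimal polynomial of $\xi$ over $\Q$, so they are pairwise coprime.

Regard $V$ as a space of rational polynomials of degree at most $n = em$, and let $P_0 \in V$ be the polynomial with $P_0(\xi) = \mu$. For every $P \in V$ there is $t \in F$ such that $g$ divides $P - tP_0$ in $F[X]$. Then $g_i$ divides $P - \tau_i(t)P_0$. Thus the image of $\mathcal{V} = V \otimes_\Q \overline{\Q}$ modulo each $g_i$ is spanned by $P_0$. By Proposition \ref{projection}, the matrix $(\tau_i(c_j))$ has rank at most $2$, where $c_0, \dots, c_e$ are the coefficients of $g$. This rank is the dimension of the $\Q$-span of the $c_j$, which is at least $2$ because $d > e$. We are in case (i).

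Conversely, let $e$ divide $n$. In case (i), Proposition \ref{pencil} provides an adapted function of degree $e$. Its value $\eta$ at $\xi$ lies in $\Omega$, so Proposition \ref{descent} gives
$$
\lambda_{n+1}(\xi) = \lambda_{n/e+1}(\eta) = \frac{n}{e} + 1.
$$
In case (ii), $\cP_{n+1}$ is the common kernel of $e-1$ linear forms $K \rightarrow \Q$. Each of them can be written as $\mathrm{Tr}_{F/\Q} \circ \ell$, where $F = K \cap \Omega$ and $\ell: K \rightarrow F$ is $F$-linear. As $[K:F] = e$, the space $\cP_{n+1}$ contains $\mu F$ for some $\mu \neq 0$. This subspace has rank $1$ and dimension $\frac{d}{e} = \frac{n}{e}+1$. \qed

\subsection{Proof of Theorem \ref{thmC}}
Take $\Omega = \R$ in Theorem \ref{thmE}. Then $e = 2$ and $g = X^2 - (\xi + \bar\xi)X + \xi\bar\xi$. Since $d > 2$, conditions (i) and (ii) become (a) and (b). \qed

\section{Proof of Theorem \ref{thmF}}

In subsections \ref{s41}--\ref{s43} we assume that $e \geq 2$ and $1 \leq N \leq d$, and we put
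$$
D = e^5 - 1.
$$

\subsection{Operators which almost preserve $\cP_N$.}\label{s41}
For $T \in \End_\Omega(E)$, the \textit{defect} $\df(T)$ is the codimension of $\{x \in \cP_N : Tx \in \cP_N\}$ in $\cP_N$. We embed $E$ in $\End_\Omega(E)$ by multiplication. Directly from the definition,
\begin{equation}\label{defect}
\df(\xi) \leq 1, \qquad \df(TT') \leq \df(T) + \df(T').
\end{equation}

We need the theorem of Rado and Horn \cite{Ho}, \cite{Ed}: \textit{a finite family of vectors can be partitioned into $e$ linearly independent subfamilies provided that every subfamily $J$ has at most $e \cdot \mathrm{rank}(J)$ members.}

\begin{prop}\label{blowup}
Let $U$ be an $\Omega$-subspace of $E$ of dimension $\rho \geq 1$. There exist $y_{ij} \in \cP_e$, $1 \leq i \leq \rho$, $1 \leq j \leq e$, for which the map
$$
\Theta : U^e \rightarrow E^\rho, \qquad (u_j)_j \mapsto \Big(\sum_j y_{ij}u_j\Big)_i,
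$$
is bijective.
\end{prop}

{\bf Proof.} Write $y_{ij} = \sum_{l<e} t_{ijl}\xi^l$. With respect to fixed $\Omega$-bases, $\det \Theta$ is a polynomial in the $t_{ijl}$. It is enough to show that this polynomial is non-zero, and for that we may take the $t_{ijl}$ in $\overline{\Omega}$. Let $\Sigma$ be the set of the $e$ embeddings of $E$ in $\overline{\Omega}$ over $\Omega$. After extension of scalars, the $y_{ij}$ are arbitrary elements of $E \otimes_\Omega \overline{\Omega} = \overline{\Omega}{}^{\Sigma}$.

The restrictions $\sigma|_U$, $\sigma \in \Sigma$, span the dual of $U \otimes_\Omega \overline{\Omega}$. Choose $\Sigma_0 \subset \Sigma$ giving a basis. The Galois group of $\overline{\Omega}/\Omega$ permutes $\Sigma$ transitively, and every translate of $\Sigma_0$ gives a basis too. On average, such a translate meets a given $Y \subset \Sigma$ in $\rho|Y|/e$ elements. Therefore the forms $\sigma|_U$, $\sigma \in Y$, have rank at least $\rho|Y|/e$.

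Attach the form $\sigma|_U$ to each pair $(i,\sigma) \in \{1, \dots, \rho\} \times \Sigma$. By the preceding estimate, this family satisfies the condition of Rado and Horn. So the $\rho e$ pairs split into $e$ independent classes $J_1, \dots, J_e$, and by counting each class gives a basis. Put $y_{ij}(\sigma) = 1$ if $(i,\sigma) \in J_j$, and $y_{ij}(\sigma) = 0$ otherwise. For $(i,\sigma) \in J_j$, the $(i,\sigma)$-coordinate of $\Theta(u_1, \dots, u_e)$ is $\sigma(u_j)$. Hence $\Theta$ is injective for this choice of the $y_{ij}$. \qed

\begin{prop}\label{operator}
If $\lambda_N > N/e$, there exists $T \in \End_\Omega(E)$ which is not $E$-linear and satisfies $\df(T) < e^2$.
\end{prop}

{\bf Proof.} Let $V \subset \cP_N$ be extremal, $U = \Omega V$ and $\rho = r(V)$. From $\rho N/e < \dim V \leq N$ we get $\rho < e$. Take $\Theta$ as in Proposition \ref{blowup}, and put
$$
A = \Theta(V^e) \subset \cP_{N+e-1}^{\,\rho}.
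$$
Since $\dim A = e \dim V > \rho N$, the codimension of $A$ in $\cP_{N+e-1}^{\,\rho}$ is less than $\rho(e-1)$.

Let $\Pi \in \End_\Omega(E^\rho)$ correspond under $\Theta$ to the projection $(u_1, \dots, u_e) \mapsto (u_1, 0, \dots, 0)$. Then $\Pi(A) \subset A$. The image of $\Pi$ has dimension $\rho$ over $\Omega$, and $0 < \rho < e$, so $\Pi$ is not $E$-linear. Write $\Pi$ as a $\rho \times \rho$ matrix over $\End_\Omega(E)$. Some entry $T$, say in the $j$-th column, is not $E$-linear.

Consider the $x \in \cP_N$ for which the vector with $j$-th coordinate $x$ and other coordinates $0$ belongs to $A$. They form a subspace of codimension less than $\rho(e-1)$, and $T$ maps this subspace into $\cP_{N+e-1}$. As $\cP_N$ has codimension at most $e-1$ in $\cP_{N+e-1}$, we obtain $\df(T) < (\rho+1)(e-1) < e^2$. \qed

\subsection{The commuting field.}\label{s42}
We now recover a subfield from a ring of operators, as in the Jacobson--Bourbaki correspondence \cite{Ja}, keeping track of the defects.

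\begin{prop}\label{field}
Suppose that $\lambda_N > N/e$. There exists a field $E'$ with $\Omega \subset E' \subsetneqq E$ which has the following property. If $\sum_{j=0}^k b_jY^j$, with $b_k = 1$, is the minimal polynomial of $\xi$ over $E'$, then
\begin{equation}\label{almost}
\dim \{x \in \cP_N : \ b_jx \in \cP_N \ \textrm{for all } j\} \geq N - D.
\end{equation}
\end{prop}

{\bf Proof.} Take $T$ from Proposition \ref{operator}, and let $\mathcal{A}$ be the $\Omega$-subalgebra of $\End_\Omega(E)$ generated by $\xi$ and $T$. As $E \subset \mathcal{A}$, the $\mathcal{A}$-module $E$ is simple, and its endomorphism ring is the field
$$
E' = \{b \in E : bT = Tb\} \neq E.
$$
Put $k = [E:E']$. By the density theorem \cite{Ja}, $\mathcal{A} = \End_{E'}(E)$. In particular, $\mathcal{A}$ has dimension $k$ as a left $E$-vector space.

Let $\mathcal{A}_l$ be the left $E$-span of the words of length at most $l$ in $\xi$ and $T$. If $\mathcal{A}_{l+1} = \mathcal{A}_l$, then $\mathcal{A}_l$ is a right ideal containing $1$, and so equals $\mathcal{A}$. Hence $\mathcal{A}$ has a left $E$-basis $T_1, \dots, T_k$ in which $T_i$ is a word of length at most $i-1$. By (\ref{defect}),
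$$
s = \sum_{i=1}^k \df(T_i) \leq \frac{e^3(e-1)}{2}.
$$
Define $E'$-linear maps $\Phi: E \rightarrow E^k$ and $\Psi: E^k \rightarrow E^k$ by
$$
\Phi(x) = (T_1x, \dots, T_kx), \qquad \Psi(x_0, \dots, x_{k-1}) = \sum_{j=0}^{k-1} \xi^j\Phi(x_j).
$$
The map $\Psi$ is injective. Indeed, if $\Psi(x_0, \dots, x_{k-1}) = 0$, then $\sum_j \xi^j S(x_j) = 0$ for every $S \in \mathcal{A}$. This applies to every $E'$-linear form $S : E \rightarrow E'$. For such $S$ it forces $S(x_j) = 0$, because $1, \xi, \dots, \xi^{k-1}$ are independent over $E'$. So all $x_j$ vanish.

The subspace $W = \{x \in \cP_N : \Phi(x) \in \cP_N^k\}$ has codimension at most $s$ in $\cP_N$. By injectivity, $\Psi(W^k)$ has codimension at most $k(k+s)$ in $\cP_{N+k}^k$. The latter space also contains $\xi^k\Phi(W)$. Consequently, the codimension in $\cP_N$ of
$$
W_1 = \{x \in W : \ \xi^k\Phi(x) \in \Psi(W^k)\}
$$
is at most
$$
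s + k(k+s) \leq \frac{e^3(e^2-1)}{2} + e^2 \leq \frac{e^5}{2} \leq D.
$$
Finally, $\Phi$ is $E'$-linear, so
$$
\xi^k\Phi(x) = -\sum_{j<k} \xi^j b_j \Phi(x) = -\Psi(b_0x, \dots, b_{k-1}x).
$$
For $x \in W_1$, the injectivity of $\Psi$ now gives $b_jx \in W \subset \cP_N$ for all $j$. \qed

\subsection{Construction of an adapted function.}\label{s43}
We keep the notation $E'$, $k$, $b_j$ of Proposition \ref{field}. Note that $2 \leq k \leq e \leq D$.

\begin{prop}\label{reconstruction}
Suppose that {\rm (\ref{almost})} holds and that $D < N < d - D$. Then there are $p_0, \dots, p_k \in \Q[X]$ of degree at most $D$, without a common factor, such that $p_k(\xi) \neq 0$ and $b_j = p_j(\xi)/p_k(\xi)$ for all $j$.
\end{prop}

{\bf Proof.} For $0 \leq i \leq d$ put
$$
M_i = \{x \in \cP_i : \ b_jx \in \cP_i \ \textrm{for all } j\}, \qquad m_i = \dim M_i.
$$
Since $m_N \geq N - D > 0$, all $b_j$ lie in $K$, and so $m_d = d$. For $1 \leq i < d$ we have $\cP_i \cap \xi\cP_i = \xi\cP_{i-1}$. Hence $M_i \cap \xi M_i = \xi M_{i-1}$, while $M_i + \xi M_i \subset M_{i+1}$. It follows that the differences $m_i - m_{i-1}$ are non-decreasing. Therefore
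$$
(d-N)(m_N - m_{N-1}) \leq m_d - m_N \leq d - N + D < 2(d-N).
$$
Thus $m_i - m_{i-1} \leq 1$ for all $i \leq N$, and $m_{D+1} \geq m_N - (N-D-1) \geq 1$. Take a non-zero $x \in M_{D+1}$, write $b_jx = p_j(\xi)$ with $\deg p_j \leq D$, and divide the $p_j$ by their greatest common divisor. \qed

\begin{prop}\label{luroth}
Suppose that $p_0, \dots, p_k$ are as in the conclusion of Proposition \ref{reconstruction}, and that $d > D^2$. Then some function of degree $k$ is adapted to $\xi$.
\end{prop}

{\bf Proof.} Put
$$
G(X,Y) = \sum_{j=0}^k p_j(X)Y^j, \qquad \varphi_j = \frac{p_j}{p_k}, \qquad L = \Q(\varphi_0, \dots, \varphi_{k}) \subset \Q(X).
$$
The polynomial $G(X,X)$ vanishes at $\xi$ and has degree at most $D + k < d$, so it is zero. Thus $X$ is a root of the monic polynomial $G_1(Y) = \sum_j \varphi_j(X) Y^j \in L[Y]$. In particular, some $\varphi_j$ is non-constant. We show that $G_1$ is irreducible over $L$.

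Let $\Delta_j(X,Y) = p_k(X)p_j(Y) - p_j(X)p_k(Y)$. The polynomial
$$
p_k(\xi)^{-1}\Delta_j(\xi,Y) = p_j(Y) - b_jp_k(Y)
$$
lies in $E'[Y]$ and vanishes at $\xi$, so it is divisible by $G(\xi,Y)$. Divide $\Delta_j$ by $G$ with respect to $Y$, multiplying by $p_k(X)$ at each step. There are at most $D - k + 1 \leq D-1$ steps, and each raises the degree in $X$ by at most $D$. We obtain, for some $l \geq 0$, an identity in $\Q[X,Y]$,
$$
p_k(X)^{l}\Delta_j = Q_jG + R_j, \qquad \deg_Y R_j < k, \quad \deg_X R_j \leq D^2 < d.
$$
As $G(\xi,Y)$ has degree $k$ and divides $R_j(\xi,Y)$, we have $R_j(\xi,Y) = 0$, and therefore $R_j = 0$.

Let $y$ be a root of $G_1$ in an algebraic closure of $\Q(X)$. We have just shown that $p_j(y) = \varphi_j(X)p_k(y)$ for all $j$. The $p_j$ have no common root, so $p_k(y) \neq 0$ and $\varphi_j(y) = \varphi_j(X)$. Hence $y$ is transcendental over $\Q$, and $X \mapsto y$ defines an embedding of $\Q(X)$ over $L$. The $k$ roots of $G_1$ are distinct, because those of $G(\xi,Y)$ are. So $[\Q(X):L] = k$, and $G_1$ is the minimal polynomial of $X$ over $L$.

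By L\"uroth's theorem, $L = \Q(\psi)$ for some $\psi = a/b$ of degree $k$. Then $G_1$ is proportional to $a(Y) - \psi\, b(Y)$, so every $\varphi_j$ is a quotient of two polynomials of degree at most $1$ in $\psi$. A non-constant $\varphi_j$ therefore has degree $k$. Its value at $\xi$ is $b_j \in E'$, and
$$
k = [E:E'] \leq [E:\Omega(b_j)] \leq \deg \varphi_j = k.
$$
Thus $\varphi_j$ is adapted to $\xi$. \qed

\subsection{Proof of Theorem \ref{thmF}}
Propositions \ref{field}, \ref{reconstruction} and \ref{luroth} give the following statement about any algebraic $\xi$ with $e \geq 2$:
\begin{equation}\label{key}
\textrm{if } \kappa(\xi) = 1, \ d \geq e^{10} \textrm{ and } e^5 \leq N \leq d - e^5, \textrm{ then } \lambda_N(\xi) = N/e.
\end{equation}
For $e = 1$ its conclusion is obvious.

Now let $\xi$ and $n$ be as in the theorem. Let $\psi$ be adapted to $\xi$ of degree $\kappa$, and put $\eta = \psi(\xi)$ and $M = \lceil (n+1)/\kappa \rceil$. If $\chi$ is adapted to $\eta$, then $\chi \circ \psi$ is adapted to $\xi$ and has degree $\kappa \deg\chi$. By the maximality of $\kappa$, we get $\kappa(\eta) = 1$. The number $\eta$ has degree $d' = d/\kappa$ and local degree $e' = e/\kappa$. Since $(d - e^5)/\kappa$ is an integer,
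$$
d' \geq (e')^{10}, \qquad (e')^5 \leq \frac{e^5}{\kappa} \leq M \leq d' - \frac{e^5}{\kappa} \leq d' - (e')^5.
$$
So (\ref{key}) applies to $\eta$ and $M$. By Proposition \ref{descent},
$$
\lambda_{n+1}(\xi) = \lambda_M(\eta) = \frac{M}{e'} = \frac{\kappa}{e}\left\lceil \frac{n+1}{\kappa} \right\rceil .
$$
As $e \leq n < d$, the theorem follows from Proposition \ref{exponents}. \qed

\begin{remark}
No restriction beyond $e \leq n < d$ is needed when the Galois group of the minimal polynomial of $\xi$ over $\Q$ is transitive on the $e$-element sets of roots, for example when it is $S_d$. Indeed, let $V \subset \cP_{n+1}$ have rank $\rho < e$. By transitivity, the evaluations at any $e$ conjugates of $\xi$ have rank $\rho$ on $V$. Then the evaluations at all $d$ conjugates have rank $\rho$, that is, $\dim V = \rho$. Hence $w_n(\xi) = w_n^*(\xi) = \frac{n+1}{e} - 1$.
\end{remark}

\end{document}
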